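\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fct}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{defn}{Definition}
\newtheorem{qus}{Question}

\newcommand{\ZFC}{\textsf{ZFC}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Medvedev antichains and pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} Schweber proved, using forcing and absoluteness, that there is a club of countable ordinals no two of which are Medvedev comparable. We give a short elementary proof of this theorem. It needs only Fodor's lemma, the basic closure properties of clubs, and the fact that a halting computation reads finitely much of its oracle. We then note that the same argument applies to reducibilities given by analytic relations.
\end{abstract}

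\maketitle

\tableofcontents

\section{Introduction}

To use a countable ordinal as an oracle, we first have to present it as a relation on the natural numbers. There are many ways to do so, and Medvedev reducibility asks for one algorithm which works for all of them. Let $(\Phi_e)_{e\in\omega}$ list the Turing functionals, and identify a relation on $\omega$ with its characteristic function.

\begin{defn} Let $\alpha,\beta$ be countably infinite ordinals. A {\em copy} of $\beta$ is a linear ordering of $\omega$ of ordertype $\beta$. We say $\alpha$ is {\em Medvedev (or strongly) reducible} to $\beta$ via $e$ if $\Phi_e^B$ is a copy of $\alpha$ whenever $B$ is a copy of $\beta$, and we write ``$\alpha\le_s\beta$'' if there is such an $e$.
\end{defn}

If $\omega\le\alpha<\beta$, then each copy of $\beta$ computes a copy of $\alpha$, but the obvious algorithm has to be told where to cut. Hamkins and Li \cite[Question 43]{HaLi} asked whether the Medvedev degrees of countable ordinals are nevertheless linearly ordered. Schweber \cite[Theorem 2.1]{Sch24} showed in \ZFC{} that, on the contrary, a whole club of ordinals forms an antichain.

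Schweber's proof first extends $\le_s$ to uncountable ordinals by means of forcing and Shoenfield absoluteness. It then uses Scott sentences and $\Pi^1_1$ absoluteness to show that countable transitive models are correct about the extended relation. Finally, it transfers the behavior of $\omega_1$ to countable ordinals by collapsing elementary submodels of $H_{\omega_2}$, while a bound from admissibility theory prevents smaller ordinals from computing larger ones.

The proof in Section 2 needs none of these tools. Suppose that a functional produces the same ordinal $\alpha$ from stationarily many ordinals $\beta$. For club-many $\gamma$, we assemble a copy of $\gamma$ out of finite pieces of copies of those $\beta$, and along with it an embedding of the functional's output into $\alpha$. So from such a $\gamma$ the functional produces nothing larger than $\alpha$, and the theorem follows at once. Section 3, which is not needed for this, treats other reducibilities.

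The assembly step, Lemma \ref{limit}, is a variant of a lemma of Fleissner and Kunen \cite{FK78}: if the suprema of the sequences in a closed subset of $\omega_1^\omega$ form a stationary set, then that set contains a club. The pressing-down argument behind it is therefore not new, although we give it in full. What we add is the observation that, applied to enumerations of the input and the output simultaneously, it proves Schweber's theorem directly.

\bigskip

We work in \ZFC. Clubs and stationary sets are always subsets of $\omega_1$. The only set-theoretic background required is the following, for which see Chapter 8 of \cite{Jec03}.

\begin{fct}\label{basic}\leavevmode
\begin{enumerate}
\item An intersection of countably many clubs is a club.
\item If $F$ is a partial function from $\omega_1^{<\omega}$ to $\omega_1^{<\omega}$, then club-many $\gamma$ are {\em closed under $F$}: whenever $s\in\gamma^{<\omega}$ and $F(s)$ is defined, $F(s)\in\gamma^{<\omega}$.
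\item {\bf (Fodor's lemma)} If $S$ is stationary and $s_\beta\in\beta^{<\omega}$ for each $\beta\in S$, then $\beta\mapsto s_\beta$ is constant on a stationary subset of $S$.
\end{enumerate}
\end{fct}

Fodor's lemma is usually stated for single ordinals. To get (3), make the length of $s_\beta$ constant on a stationary set using (1), and then apply the usual statement to each coordinate in turn.

\section{A club antichain in the Medvedev degrees of ordinals}

Our goal is the following.

\begin{thm}[Schweber \cite{Sch24}]\label{main} Some club subset of $\omega_1$ consists of pairwise $\le_s$-incomparable ordinals.
\end{thm}

Fodor's lemma shows that a reduction which lowers stationarily many ordinals is constant on a stationary set. We need to pass from that stationary set to a club, and this is the job of the next lemma.

\begin{lem}\label{limit} Let $S$ be stationary, and for each $\beta\in S$ let $g_\beta:\omega\to\beta$ be a bijection and $h_\beta:\omega\to\beta$ any function. Then for club-many $\gamma$ there are a bijection $g:\omega\to\gamma$ and a function $h:\omega\to\gamma$ such that
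\begin{equation}\label{approx}
\text{for each $k\in\omega$ there is $\beta\in S$ with $g\res k=g_\beta\res k$ and $h\res k=h_\beta\res k$.}\tag{$*$}
\end{equation}
\end{lem}

\begin{proof} Call a pair $(p,q)$ of finite sequences of equal length {\em popular} if the set
$$S_{p,q}=\{\beta\in S: p\subseteq g_\beta\text{ and }q\subseteq h_\beta\}$$
is stationary. In particular, $(\emptyset,\emptyset)$ is popular.

Let $(p,q)$ be popular and $\xi<\omega_1$. For each $\beta\in S_{p,q}$ above $\xi$, pick $k_\beta>|p|$ such that $\xi$ occurs in $g_\beta\res k_\beta$. The pair $(g_\beta\res k_\beta,h_\beta\res k_\beta)$ is a finite list of ordinals below $\beta$, so by Fodor's lemma it takes some one value for stationarily many of these $\beta$. Call such a value $F(p,q,\xi)$. Thus $F(p,q,\xi)$ is a popular pair which properly extends $(p,q)$, and $\xi$ occurs in its first sequence.

Club-many infinite $\gamma$ are closed under $F$. Given such a $\gamma$, list its elements as $\xi_0,\xi_1,\dots$ and put
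$$(p_0,q_0)=(\emptyset,\emptyset),\qquad (p_{i+1},q_{i+1})=F(p_i,q_i,\xi_i).$$
Then $g=\bigcup_i p_i$ and $h=\bigcup_i q_i$ are functions from $\omega$ to $\gamma$, and they satisfy \eqref{approx} because each $S_{p_i,q_i}$ is nonempty. Finally, $g$ is surjective since $\xi_i$ occurs in $p_{i+1}$, and injective by \eqref{approx}.
\end{proof}

For an injection $g:\omega\to\omega_1$, let $<_g$ be the ordering of $\omega$ given by $m<_g n\iff g(m)<g(n)$. The copies of $\beta$ are exactly the orderings $<_g$ for bijections $g:\omega\to\beta$.

\begin{proof}[Proof of Theorem \ref{main}] Write $f_e(\beta)=\alpha$ if $\alpha\le_s\beta$ via $e$. Each $f_e$ is a partial function on the countably infinite ordinals. We claim that for each $e$ there are an ordinal $\alpha_e<\omega_1$ and a club $C_e$ such that
\begin{equation}\label{gap}
\text{no $\gamma\in C_e$ satisfies $\alpha_e<f_e(\gamma)<\gamma$.}\tag{$\dagger$}
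\end{equation}
This suffices. By Fact \ref{basic} there is a club $C$ of infinite ordinals which lie above every $\alpha_e$, belong to every $C_e$, and are closed under every $f_e$. If $\beta<\gamma$ are in $C$, then for each $e$ closure rules out $f_e(\beta)=\gamma$, and \eqref{gap} rules out $f_e(\gamma)=\beta$. So $\beta$ and $\gamma$ are incomparable.

To prove the claim, fix $e$. If $\{\beta: f_e(\beta)<\beta\}$ is nonstationary, let $C_e$ be a club disjoint from it and let $\alpha_e=0$. Otherwise, Fodor's lemma gives an ordinal $\alpha_e$ and a stationary $S$ with $f_e(\beta)=\alpha_e<\beta$ for all $\beta\in S$. For each $\beta\in S$ choose a bijection $g_\beta:\omega\to\beta$. With oracle $<_{g_\beta}$, the functional $\Phi_e$ computes a copy of $\alpha_e$, which is $<_{h_\beta}$ for some bijection $h_\beta:\omega\to\alpha_e$. Let $C_e$ be the club given by Lemma \ref{limit}.

Suppose that $\gamma\in C_e$ and $f_e(\gamma)$ is defined, and take $g,h$ as in the lemma. Since $<_g$ is a copy of $\gamma$, with this oracle $\Phi_e$ computes a copy $\prec$ of $f_e(\gamma)$. By \eqref{approx}, $h$ takes its values in $\alpha_e$. If $m\prec n$, then the computation which says so consults $<_g$ only on numbers below some $k>\max(m,n)$. Take $\beta$ as in \eqref{approx} for this $k$. The orderings $<_g$ and $<_{g_\beta}$ agree below $k$, so the same computation shows $m<_{h_\beta}n$, and hence
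$$h(m)=h_\beta(m)<h_\beta(n)=h(n).$$
So $h$ embeds $(\omega,\prec)$ into $\alpha_e$. Therefore $f_e(\gamma)\le\alpha_e$, which proves \eqref{gap}.
\end{proof}

\begin{rmrk} Closing off under the reductions, in order to keep smaller ordinals from computing larger ones, is also the last step in the proof of \cite[Theorem 3.4]{Sch24}. That theorem gives club antichains for projective strong reducibilities under large cardinal hypotheses, which are used to ensure that every projective set of countable ordinals contains or is disjoint from a club. Lemma \ref{limit} takes the place of that dichotomy here.
\end{rmrk}

\section{Analytic strong reducibilities}

Since the functions $h_\beta$ in Lemma \ref{limit} are arbitrary, they can also carry witnesses to analytic statements. This lets us replace Turing functionals by much more general operations, still within \ZFC.

\begin{defn} Let $\mathfrak{R}=(R_e)_{e\in\omega}$ be a sequence of analytic binary relations on $2^{\omega\times\omega}$, and let $\alpha,\beta$ be countably infinite ordinals. We say $\alpha\le_\mathfrak{R}\beta$ via $e$ if for each copy $B$ of $\beta$, the set $\{A: R_e(B,A)\}$ is nonempty and consists of copies of $\alpha$.
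\end{defn}

\begin{thm}\label{analytic} For every such $\mathfrak{R}$, some club consists of pairwise $\le_\mathfrak{R}$-incomparable ordinals.
\end{thm}

\begin{proof} Write $f_e(\beta)=\alpha$ if $\alpha\le_\mathfrak{R}\beta$ via $e$. As before, it is enough to prove \eqref{gap} in the case where $f_e(\beta)=\alpha_e<\beta$ for all $\beta$ in a stationary set $S$. Let $R_e$ be the projection of a closed set $K\subseteq 2^{\omega\times\omega}\times2^{\omega\times\omega}\times\omega^\omega$. For $\beta\in S$, choose bijections $g_\beta:\omega\to\beta$ and $u_\beta:\omega\to\alpha_e$ and a sequence $w_\beta\in\omega^\omega$ such that $({<_{g_\beta}},{<_{u_\beta}},w_\beta)\in K$. Put $h_\beta(2n)=u_\beta(n)$ and $h_\beta(2n+1)=w_\beta(n)$, and let $C_e$ be the club given by Lemma \ref{limit}.

For $\gamma\in C_e$, take $g,h$ as in the lemma and put $u(n)=h(2n)$ and $w(n)=h(2n+1)$. By \eqref{approx}, $u$ is an injection into $\alpha_e$, $w$ is in $\omega^\omega$, and $({<_g},{<_u},w)$ is a limit of points of $K$. Hence $R_e({<_g},{<_u})$ holds. So if $f_e(\gamma)$ is defined, it is the ordertype of $<_u$, which is at most $\alpha_e$.
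\end{proof}

This applies, for example, to the {\em hyper-Medvedev} reducibility of \cite{Sch24}. There a reduction is a pair of $\Sigma^1_1$ formulas $\varphi_1,\varphi_0$ which, from any copy $B$ of $\beta$, define a copy of $\alpha$ and its complement respectively. Each such reduction is captured by the analytic relation
$$R(B,A)\iff\forall m,n\ \varphi_{A(m,n)}(B,m,n),$$
and there are only countably many pairs of formulas.

\section{Further questions}

The proof of Theorem \ref{main} yields a countable ordinal $\theta=\sup_e\alpha_e$ such that, for club-many $\gamma$, no ordinal strictly between $\theta$ and $\gamma$ is Medvedev reducible to $\gamma$. Schweber's proof also produces such a bound, namely the supremum of the countable ordinals generically reducible to $\omega_1$. Pressing down gives no estimate of its size.

\begin{qus} What is the least $\theta$ with this property?
\end{qus}

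Our argument also leaves untouched the question, raised in \cite{Sch24}, of whether \ZFC{} alone rules out a chain of ordertype $\omega_1$ in the Medvedev degrees of countable ordinals.

\begin{thebibliography}{Sch24}

\bibitem[FK78]{FK78}
William Fleissner and Kenneth Kunen.
\newblock Barely Baire spaces.
\newblock {\em Fundamenta Mathematicae}, 101(3): pp. 229--240, 1978.

\bibitem[HL]{HaLi}
Joel David Hamkins and Zhenhao Li.
\newblock On effectiveness of operations on countable ordinals.
\newblock Unpublished; cited here as reported in \cite{Sch24}.

\bibitem[Jec03]{Jec03}
Thomas Jech.
\newblock {\em Set theory}, third millennium edition.
\newblock Springer Monographs in Mathematics. Springer-Verlag, Berlin, 2003.

\bibitem[Sch24]{Sch24}
Noah Schweber.
\newblock Strong reducibilities and set theory.
\newblock arXiv:2408.17393, 2024.

\end{thebibliography}
\end{document}
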